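\documentclass[11pt, letterpaper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\DeclareMathOperator{\RM}{RM}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\E}{\mathbb{E}}
\newcommand{\Ff}{\mathbb{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\renewcommand\leq{\leqslant}
\renewcommand\geq{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Adversarial Low Degree Testing by Interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the $t$-online-erasure model, every query of a tester entitles an adversary to erase $t$ values of the input. Minzer and Zheng proved that in this model one can still distinguish functions $f\colon \Ff_q^n\to\Ff_q$ of degree at most $d$ from those that are $\delta$-far from degree $d$, with $\mathrm{polylog}(t/\delta)/\delta$ queries for fixed $d$ and $q$.

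We give a short proof of their theorem. It treats all finite fields at once, uses only linear algebra and union bounds, and assumes no earlier testing result. The tester restricts $f$ to a random affine subspace, interpolates a polynomial through randomly chosen points there, and checks that polynomial at one more point. It makes $2^{O(d+1)}\log^d(2t/\delta)/\delta$ queries, and it also withstands online corruptions.
\end{abstract}

\section{Introduction}
This paper concerns low degree testing in the $t$-online-erasure model of Kalemaj, Raskhodnikova and Varma~\cite{KRV}. A tester has query access to $f\colon\Ff_q^n\to\Ff_q$. Each time a query is answered, an adversary may erase up to $t$ entries of the table of $f$, and later queries to those entries return $\perp$. The tester must always accept if $\deg(f)\leq d$, and must reject with probability at least $2/3$ if $f$ is $\delta$-far from degree $d$. In the \emph{$t$-online-corruption} model the adversary overwrites entries instead, and the tester may err on both sides. In both models the guarantees refer to the original $f$.

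The classical tests fail here because their last query is determined by the earlier ones, so the adversary can erase it in time. Minzer and Zheng~\cite{MZ} overcame this by querying random points of a random affine subspace of dimension about $\log t$, and Kelman, Meir and Zheng~\cite{KMZ} later gave an optimal analysis of a tester of this kind. In both works the main task is to show that a random sample from the subspace is likely to expose a function that is far from low degree. Both proofs rest on a substantial earlier testing theorem.

\paragraph{Our approach.}
We keep the random subspace, and choose the points in it so that they always determine exactly one polynomial of degree at most $d$. We then compare this polynomial with $f$ at a fresh point of the subspace. Whichever polynomial was found, the comparison fails with probability at least the distance of the restricted function from degree $d$. The sample therefore drops out of the soundness analysis. What is left is to show that a random restriction of a far function is far on average, and the textbook self-correction argument is enough for that.

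\subsection{Our Results}
\begin{theorem}[All Finite Fields]\label{th: main}
Let $q$ be a prime power, let $d\geq 0$ and $t\geq 1$ be integers, and let $\delta\in(0,1]$. Suppose that
\begin{equation}\label{eq: range}
q^n\geq 2^{40(d+1)}(t/\delta)^4 .
\end{equation}
Then there is a nonadaptive tester for functions $f\colon\Ff_q^n\to\Ff_q$ that makes at most
\[
\frac{2^{12(d+1)}}{\delta}\bigl(1+\log_q(t/\delta)\bigr)^d
\]
queries and has the following guarantees against every $t$-online-erasure adversary.
\begin{itemize}
\item \textbf{Completeness:} Every $f$ with $\deg(f)\leq d$ is always accepted.
\item \textbf{Soundness:} Every $f$ that is $\delta$-far from degree $d$ is rejected with probability at least $2/3$.
\end{itemize}
\end{theorem}

Theorem~\ref{th: main} contains both main theorems of~\cite{MZ}. For prime $q$ and $d\geq1$, they assume $t\leq\frac{\delta}{30}q^{n/(20d)}$ and use $O(\log^{3d+3}(t/\delta)/\delta)$ queries. For other $q$, they assume $t\leq\frac{\delta}{100}q^{n/(100(d+q))-1}$ and use $q^{O(1)}\cdot O(\log^{3d+3q}(t/\delta)/\delta)$ queries. The two assumptions say, respectively, that
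\[
q^n\geq(30t/\delta)^{20d}\qquad\text{and}\qquad q^n\geq(100qt/\delta)^{100(d+q)},
\]
and each implies~\eqref{eq: range}. Our query bound is within theirs, whose $O(\cdot)$ also hides a factor exponential in $d$ (their analysis gives $60^{3d+3}$ in the prime case). We recover their result on corruptions as well.

\begin{theorem}\label{th: corruption}
Against every $t$-online-corruption adversary, the tester of Theorem~\ref{th: main} satisfies:
\begin{itemize}
\item \textbf{Completeness:} Every $f$ with $\deg(f)\leq d$ is accepted with probability at least $2/3$.
\item \textbf{Soundness:} Every $f$ that is $\delta$-far from degree $d$ is rejected with probability at least $2/3$.
\end{itemize}
\end{theorem}

\subsection{Proof Overview}
Let $T\colon\Ff_q^k\to\Ff_q^n$ be a random affine map. Lemma~\ref{lm: restriction} says that passing from $f$ to $f\circ T$ shrinks the expected distance from degree $d$ by a factor of at most $16^{d+1}$. This factor does not depend on $k$, so we are free to take $k$ large enough to defeat the adversary.

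To interpolate $f\circ T$, we repeatedly take a nonzero polynomial of degree at most $d$ that vanishes at the points chosen so far, and choose the next point at random among those where it does not vanish. The resulting interpolation problem is triangular, so it has a unique solution. Each point is drawn from at least a $2^{-(d+1)}$ fraction of $\Ff_q^k$. The number of queries is polynomial in $k$ while $\Ff_q^k$ has exponentially many points, so the adversary is unlikely to anticipate any query.

\subsection{Related Work}
Testers for linearity and quadraticity over $\Ff_2$ in this model appear in~\cite{KRV}. For general degree, the proof in~\cite{MZ} constructs a dual codeword supported on the sample. It uses the monomial structure of affine-invariant families to show that this codeword characterizes degree $d$, with separate arguments for prime and non-prime fields, and then applies the soundness theorem of Kaufman and Sudan~\cite{KS}. Hiding the queries in a moderately large subspace is the idea of~\cite{MZ}, and so is the union bound that we use against the adversary.

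The closest work is that of Kelman, Meir and Zheng~\cite{KMZ}, whose tester accepts when some polynomial of degree at most $d$ explains a uniform sample from the subspace. They were the first to lower the exponent of $\log t$ to $d$, and they showed that this exponent is optimal over every field, extending a lower bound over $\Ff_2$ from~\cite{BKMR}. Their analysis is an induction on the dimension in the style of~\cite{BKSSZ}. It combines a small-distance argument with a hyperplane agreement lemma, and it invokes the flat testing theorem that Kaufman and Minzer~\cite{KM} proved by global hypercontractivity. They obtain more than we do: optimal soundness, a wider range of $t$, and testers for lifted codes. Our contribution is a proof of the theorem of~\cite{MZ} that needs none of the tools just listed.

Our ingredients are classical. Testing by learning a hypothesis and then checking it goes back to Goldreich, Goldwasser and Ron~\cite{GGR}. Inequalities like Lemma~\ref{lm: restriction} are known as \emph{robust soundness} and are not new; see Guo, Haramaty and Sudan~\cite{GHS}. Our proof of that lemma is a version of the self-correction argument developed in~\cite{BLR,RS,AKKLR,KR,KS}. Lemmas~\ref{lm: differences} and~\ref{lm: witness} are crude forms of standard facts about Reed--Muller codes (see~\cite{KR} for sharp local characterizations). We prove everything that we use.

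\section{Preliminaries}
\subsection{Notations}
Fix $q$ and $d$, and put $w=2^{d+1}$. The degree of a function $\Ff_q^m\to\Ff_q$ is the total degree of the unique polynomial with individual degrees below $q$ that represents it. The functions of degree at most $d$ form a vector space $\RM[m,q,d]$ of dimension at most $\binom{m+d}{d}$. Composing with an affine map does not increase the degree. We write $\dist(f,g)=\Pr_x[f(x)\neq g(x)]$, let $\delta_d(f)$ be the distance from $f$ to the nearest function of degree at most $d$, and call $f$ \emph{$\delta$-far from degree $d$} if $\delta_d(f)\geq\delta$.

Let $\T_{n,k}$ be the set of all affine maps $\Ff_q^k\to\Ff_q^n$, injective or not. Random choices are uniform and independent unless stated otherwise. A function $g$ \emph{fits on} a set $Z$ if it agrees on $Z$ with some polynomial of degree at most $d$. A linear combination of functions that fit on $Z$ also fits on $Z$.

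\subsection{Functions over Finite Fields}
For $h=(h_1,\ldots,h_{d+1})\in(\Ff_q^m)^{d+1}$ and $S\subseteq\{1,\ldots,d+1\}$, let $h_S=\sum_{i\in S}h_i$. Define an operator on functions $g\colon\Ff_q^m\to\Ff_q$ by
\[
L_hg(x)=\sum_{S\neq\emptyset}(-1)^{|S|+1}g(x+h_S).
\]
The sum has $w-1$ terms, and for fixed $x$ and random $h$ each of the points $x+h_S$ in it is uniform. Any two operators $L_h,L_{h'}$ commute, since they are linear combinations of translations.

\begin{lemma}\label{lm: differences}
If $P\in\RM[m,q,d]$, then $L_hP=P$ for every $h$. If also $P\neq0$, then $\Pr_a[P(a)\neq0]\geq1/w$.
\end{lemma}
\begin{proof}
We obtain $P-L_hP$ from $P$ by applying the $d+1$ operators $g\mapsto g-g(\,\cdot+h_i)$. Each of them kills constants and lowers the degree of any other polynomial, so $P-L_hP=0$. Now suppose $P(x)\neq0$. Then for every $h$, the polynomial $P$ is nonzero at one of the $w-1$ points $x+h_S$ with $S\neq\emptyset$. A union bound over these points, with $h$ random, gives $1\leq(w-1)\Pr_a[P(a)\neq0]$.
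\end{proof}

The next lemma says that high degree is always visible on a small set.

\begin{lemma}\label{lm: witness}
If $g\colon\Ff_q^n\to\Ff_q$ has degree greater than $d$, then there are $U\in\T_{n,d+1}$ and $Z\subseteq\Ff_q^{d+1}$ with $|Z|\leq w^2/2$ such that $g\circ U$ does not fit on $Z$.
\end{lemma}
\begin{proof}
Take a monomial $\prod_i x_i^{e_i}$ of $g$ of degree greater than $d$, and a set $I$ of at most $d+1$ indices with $\sum_{i\in I}e_i>d$. View $g$ as a polynomial in the variables indexed by $I$. The coefficient of $\prod_{i\in I}x_i^{e_i}$ is a nonzero polynomial in the other variables with individual degrees below $q$, so it is nonzero at some point. Fixing the other variables to this point (and adding dummy variables if $|I|\leq d$) gives $U\in\T_{n,d+1}$ with $\deg(g\circ U)>d$.

Thus the equations $P(z)=g(U(z))$, for $z\in\Ff_q^{d+1}$, have no solution $P\in\RM[d+1,q,d]$. They form a linear system in at most $\binom{2d+1}{d}\leq4^d$ unknowns. A row basis of its augmented matrix is an unsolvable subsystem of at most $4^d+1\leq w^2/2$ equations. Let $Z$ be the corresponding set of points.
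\end{proof}

\section{The General Field Case: Proof of Theorem~\ref{th: main}}
\subsection{Random Restrictions Remain Far from Low Degree}

\begin{lemma}\label{lm: restriction}
Let $f\colon\Ff_q^n\to\Ff_q$ and $k\geq d+1$, and put $\eps=\E_{T\in\T_{n,k}}[\delta_d(f\circ T)]$. Then $\delta_d(f)\leq w^4\eps$.
\end{lemma}
\begin{proof}
We first show that for every $Z\subseteq\Ff_q^{d+1}$,
\begin{equation}\label{eq: fit}
\Pr_{A\in\T_{n,d+1}}[f\circ A\text{ does not fit on }Z]\leq|Z|\eps.
\end{equation}
Regard $\Ff_q^{d+1}$ as a subspace of $\Ff_q^k$, and sample $A$ as $A(z)=T(z+b)$ with $T\in\T_{n,k}$ and $b\in\Ff_q^k$ random. Let $P_T\in\RM[k,q,d]$ be closest to $f\circ T$. For each $z$, the point $z+b$ is uniform and independent of $T$, so $f(A(z))\neq P_T(z+b)$ with probability $\eps$. As $z\mapsto P_T(z+b)$ has degree at most $d$, a union bound gives~\eqref{eq: fit}.

Write $A(z)=y+\sum_iz_ih_i$. If $f\circ A$ fits on $\{0,1\}^{d+1}$, then $L_hf(y)=f(y)$, by Lemma~\ref{lm: differences} applied to the fitting polynomial at the origin with the standard basis as directions. Hence
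\begin{equation}\label{eq: cube}
\Pr_{y,h}[L_hf(y)\neq f(y)]\leq w\eps.
\end{equation}

\emph{Correcting $f$.} Fix $x\in\Ff_q^n$ and choose $h,h'$ at random. For $S\neq\emptyset$, the point $x+h_S$ is uniform and independent of $h'$. By~\eqref{eq: cube}, except with probability $(w-1)w\eps$, the functions $f$ and $L_{h'}f$ agree at all of these points, and then $L_hf(x)=L_hL_{h'}f(x)$. The same holds with $h$ and $h'$ exchanged. Since the operators commute, $L_hf(x)\neq L_{h'}f(x)$ with probability at most $2(w-1)w\eps$. By averaging over $h'$, there is a value $g(x)$ such that
\begin{equation}\label{eq: correct}
\Pr_h[L_hf(x)\neq g(x)]\leq2(w-1)w\eps.
\end{equation}
This defines $g$ at every $x$. Together, \eqref{eq: cube} and~\eqref{eq: correct} give $\dist(f,g)\leq2w^2\eps\leq w^4\eps$, so we are done if $\deg(g)\leq d$.

\emph{The case $\deg(g)>d$.} Take $U$ and $Z$ from Lemma~\ref{lm: witness}. Choose $H_1,\ldots,H_{d+1}\in\T_{n,d+1}$ at random, and for $S\neq\emptyset$ put $A_S=U+\sum_{i\in S}H_i$. We consider two kinds of events.
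\begin{itemize}
\item For each $z\in Z$, the tuple $(H_1(z),\ldots,H_{d+1}(z))$ is uniform. By~\eqref{eq: correct} at $x=U(z)$, except with probability $2(w-1)w\eps$ we have
\[
g(U(z))=\sum_{S\neq\emptyset}(-1)^{|S|+1}f(A_S(z)).
\]
\item For each $S\neq\emptyset$, the map $A_S$ is uniform in $\T_{n,d+1}$. By~\eqref{eq: fit}, except with probability $|Z|\eps$ the function $f\circ A_S$ fits on $Z$.
\end{itemize}
These events cannot all occur together, since then $g\circ U$ would fit on $Z$. Their failure probabilities therefore sum to at least $1$, and
\[
\delta_d(f)\leq1\leq|Z|\cdot2(w-1)w\eps+(w-1)\cdot|Z|\eps\leq2w^2|Z|\eps\leq w^4\eps.\qedhere
\]
\end{proof}

\subsection{An Erasure Resilient Low Degree Tester}
Let $M=w^{40}(t/\delta)^4$, so that~\eqref{eq: range} reads $q^n\geq M$. Let $k$ be the least integer with $k\geq d+1$ and $q^k\geq M$, and let $D=\dim\RM[k,q,d]$. We do not need $k\leq n$. Algorithm~\ref{alg: basic} describes one round of the tester.

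\begin{algorithm}[!ht]
\caption{One Round of the Tester}\label{alg: basic}
\begin{algorithmic}[1]
\Procedure{InterpolateAndCheck}{$f,d,k$}
\State Draw $T\in\T_{n,k}$ at random.
\For{$i=1,\ldots,D$}
\State Pick, by any fixed rule, a nonzero $R_i\in\RM[k,q,d]$ that vanishes at $a_1,\ldots,a_{i-1}$.
\State Draw $a_i$ at random from $\{a\in\Ff_q^k : R_i(a)\neq0\}$. Query $T(a_i)$ and call the answer $y_i$.
\EndFor
\State Draw $a_{D+1}\in\Ff_q^k$ at random. Query $T(a_{D+1})$ and call the answer $y_{D+1}$.
\State If some answer is $\perp$, \Return Accept.
\State Find the $P\in\RM[k,q,d]$ with $P(a_i)=y_i$ for $i=1,\ldots,D$.
\State \Return Accept if $P(a_{D+1})=y_{D+1}$, and Reject otherwise.
\EndProcedure
\end{algorithmic}
\end{algorithm}

Each $R_i$ exists because it is subject to fewer than $D$ homogeneous linear conditions. The $D\times D$ matrix $(R_i(a_j))$ is triangular with nonzero diagonal. So evaluation at $a_1,\ldots,a_D$ maps $\RM[k,q,d]$ onto $\Ff_q^D$, and hence bijectively, which shows that $P$ exists and is unique.

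\begin{lemma}\label{lm: round}
Suppose that all queries are answered according to $f$. Then Algorithm~\ref{alg: basic} always accepts if $\deg(f)\leq d$, and in general it rejects with probability at least $\delta_d(f)/w^4$.
\end{lemma}
\begin{proof}
If $\deg(f)\leq d$, then $P=f\circ T$ by uniqueness. In general, given $T$ and $a_1,\ldots,a_D$, the round rejects with probability $\dist(f\circ T,P)\geq\delta_d(f\circ T)$. Now average and apply Lemma~\ref{lm: restriction}.
\end{proof}

The full tester runs $\lceil2w^4/\delta\rceil$ independent rounds, and rejects at the end if any of them rejected. Its query points do not depend on the answers, and their number is
\[
Q=\lceil2w^4/\delta\rceil(D+1)\leq6w^4D/\delta.
\]
Call a query \emph{spoiled} if the adversary has already erased or overwritten the point queried.

\begin{lemma}\label{lm: spoiled}
For every $f$ and every adversary, the probability that some query is spoiled is at most $1/6$.
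\end{lemma}
\begin{proof}
Consider one query $T(a_i)$. Condition on the adversary's randomness and on all choices that the tester made before drawing $a_i$, including $T$. This fixes the set of points that the adversary has touched, which has size at most $tQ$. Each of them has at most $K(T)=|\{a: T(a)=T(0)\}|$ preimages under $T$. By Lemma~\ref{lm: differences}, $a_i$ is uniform on a set of at least $q^k/w$ points. So the query is spoiled with conditional probability at most $wtQ\,K(T)/q^k$. For $a\neq0$ we have $\Pr_T[T(a)=T(0)]=q^{-n}$, and thus $\E[K(T)]\leq1+q^{k-n}$. Summing over the queries, some query is spoiled with probability at most
\[
wtQ^2(q^{-k}+q^{-n})\leq2wtQ^2/M.
\]

It remains to check that $12wtQ^2\leq M$. The choice of $k$ gives $2^k\leq2M$. By the binomial theorem and $(9/8)^4\leq2$,
\[
D\leq\binom{k+d}{d}\leq8^d(9/8)^{k+d}\leq9^d(2M)^{1/4}.
\]
Hence $6D\leq8\cdot16^dM^{1/4}=w^4M^{1/4}/2$, and $Q\leq w^8M^{1/4}/(2\delta)$. Therefore
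\[
12wtQ^2\leq3w^{17}t\delta^{-2}\sqrt M\leq w^{20}(t/\delta)^2\sqrt M=M.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th: main}]
If $\deg(f)\leq d$, then each round either sees $\perp$ or sees only true values, and it accepts in both cases. If $\delta_d(f)\geq\delta$, then by Lemma~\ref{lm: round} the tester, run without an adversary, accepts with probability at most $(1-\delta/w^4)^{2w^4/\delta}\leq\mathrm{e}^{-2}$. A run against the adversary with the same coins has the same output unless some query is spoiled. By Lemma~\ref{lm: spoiled}, the tester rejects with probability at least $1-\mathrm{e}^{-2}-1/6>2/3$.

To count queries, put $\lambda=\log_q(t/\delta)\geq0$, so that $k\leq40(d+1)+4\lambda+1$. If $d\geq1$, then $k+d\leq82d(1+\lambda)$ and $D\leq(\mathrm{e}(k+d)/d)^d\leq2^{8d}(1+\lambda)^d$. If $d=0$, then $D=1$ and the last bound holds as well. Thus $Q\leq6w^4D/\delta\leq2^{12(d+1)}(1+\lambda)^d/\delta$.
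\end{proof}

\section{Online-Corruption Resilient Testers}
\begin{proof}[Proof of Theorem~\ref{th: corruption}]
Lemma~\ref{lm: spoiled} covers overwritten points too. So with probability at least $5/6$, the tester gives the output that it would give with the same coins and no adversary. By Lemma~\ref{lm: round}, it accepts a function of degree at most $d$ with probability at least $5/6$, and rejects a $\delta$-far function with probability at least $1-\mathrm{e}^{-2}-1/6>2/3$.
\end{proof}

\section{Further Directions}
For fixed $q$, $d$ and $\delta$, the dependence on $t$ in Theorem~\ref{th: main} matches the lower bounds of~\cite{BKMR,KMZ}. We have not optimized the factor $2^{O(d)}$, part of which comes from the union bounds in Lemma~\ref{lm: restriction}. It would be interesting to know whether an argument as elementary as this one can give the optimal soundness of~\cite{KMZ} for all distances, with constants independent of $d$.

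\end{document}
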